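# A sharp degree threshold for approximating the complex-valued Ising model and the Tutte polynomial

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the Ising model has a sharp computational threshold in the maximum degree at every non-real algebraic edge interaction $\beta$ with positive real part. There is an integer $\Delta_c(\beta)$ such that the partition function has an FPTAS on graphs of maximum degree $\Delta<\Delta_c$, while approximating its norm or argument is #P-hard for $\Delta>\Delta_c$. Its zeros stay away from $\beta$ in the first case and come arbitrarily close to $\beta$ in the second. Earlier results left a range of degrees undecided whose length grows without bound as $\beta\to1$.

The same threshold theorem holds for the Tutte polynomial at all non-real algebraic points $(X,Y)$ with $|X|>1$, $Y\neq0$ and $(X-1)(Y-1)\ne1$. Our algorithm does not assume a zero-free path from the parameter to an easy point.

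## 1 Introduction

The Ising model on a graph $G=(V,E)$ with edge interaction $\beta$ has partition function
$$Z_{\mathrm{Ising}}(G;\beta)=\sum_{\sigma\colon V\to\{0,1\}}\beta^{m(\sigma)},$$
where $m(\sigma)$ counts the edges whose ends receive the same spin. Let $\mathcal G_\Delta$ be the class of graphs of maximum degree at most $\Delta$. This may be read throughout as multigraphs or throughout as simple graphs. Our theorems hold under both conventions, with possibly different thresholds.

For real $\beta\in(0,1)$, approximation on $\mathcal G_\Delta$ changes from easy to hard when $(\Delta-2)/\Delta$ passes $\beta$ [15, 16]. Much less is known for non-real $\beta$. Write $x=(\beta-1)/(\beta+1)$. Galanis, Goldberg and Herrera-Poyatos [5] gave an FPTAS for $|x|<\tan(\pi/(4\Delta-4))$, and proved #P-hardness for $|x|>1/\sqrt{\Delta-1}$ and $\beta\ne\pm i$. Patel, Regts and Stam [13] obtained an FPTAS up to radius $(1-o(1))/(\Delta-1)$. For multigraphs and $|\beta|=1$, Mann and Minko [11] narrowed the gap to a constant factor.

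There is a structural obstacle to closing such gaps. The interpolation method [1, 12] needs a zero-free path from an easy point to the parameter, whereas hardness gadgets only exploit what happens at the parameter itself. For the independence polynomial, de Boer, Buys, Guerini, Peters and Regts [4] showed that hard parameters are dense in the closure of the zeros. A matching algorithm would follow from their conjecture that the complement is connected. We avoid the question of connectivity, at the cost of one unit of degree.

An FPTAS for a graph parameter $f$ outputs $f(G)e^z$ with $|z|\le\varepsilon$, in time polynomial in the size of $G$ and $1/\varepsilon$. On the hardness side we use the following problems from [5]. In both, any output is accepted when $f(G)=0$.

> **Name:** $\mathrm{Norm}(f,\Delta)$.
> **Instance:** $G\in\mathcal G_\Delta$.
> **Output:** A rational $N$ with $N/1.01\le|f(G)|\le1.01N$.

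> **Name:** $\mathrm{Arg}(f,\Delta)$.
> **Instance:** $G\in\mathcal G_\Delta$.
> **Output:** A rational within $\pi/3$ of an argument of $f(G)$.

**Theorem 1.** *Let $\beta$ be a non-real algebraic number with $\operatorname{Re}\beta>0$, and let $f=Z_{\mathrm{Ising}}(-;\beta)$. There is an integer $\Delta_c\ge2$ such that the following holds for every $\Delta\ge3$.*

1. *If $\Delta<\Delta_c$, then $f$ has an FPTAS on $\mathcal G_\Delta$. Moreover, some neighbourhood of $\beta$ contains no zero of $Z_{\mathrm{Ising}}(G;\cdot)$ for any $G\in\mathcal G_\Delta$.*
2. *If $\Delta>\Delta_c$, then $\mathrm{Norm}(f,\Delta)$ and $\mathrm{Arg}(f,\Delta)$ are #P-hard. Moreover, every neighbourhood of $\beta$ contains such a zero.*

The remaining non-real algebraic $\beta\ne\pm i$ are hard on multigraphs for all $\Delta\ge3$ by [5], and $\pm i$ are easy [9].

Theorem 1 is a special case of a result about the Tutte polynomial
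$$T(G;X,Y)=\sum_{A\subseteq E}(X-1)^{k(A)-k(E)}(Y-1)^{\nu(A)}.$$
Here $k(A)$ is the number of components of $(V,A)$, and $\nu(A)=|A|-|V|+k(A)$. Hardness at non-real points without a degree bound was studied in [2, 6].

**Theorem 2.** *Let $X,Y$ be algebraic and not both real, with $|X|>1$, $Y\ne0$ and $(X-1)(Y-1)\ne1$. Let $f=T(-;X,Y)$. There is an integer $\Delta_c\ge2$ such that $f$ has an FPTAS on $\mathcal G_\Delta$ for $\Delta<\Delta_c$, while $\mathrm{Norm}(f,\Delta)$ and $\mathrm{Arg}(f,\Delta)$ are #P-hard for $\Delta>\Delta_c$.*

This covers the $q$-state Potts model for every $q\ge2$ and every non-real algebraic $\beta$ with $\operatorname{Re}\beta>1-q/2$.

Conjecture 7 of [5] asserts that every non-real algebraic Ising zero $\beta\neq\pm i$ of a graph in $\mathcal G_\Delta$ is hard on $\mathcal G_\Delta$. That paper proves hardness on $\mathcal G_{\Delta+1}$, and Theorem 1 extends this from zeros to limits of zeros. We also obtain hardness with no loss of degree outside a nowhere dense set.

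**Theorem 3.** *Let $\Delta\ge3$. Let $\mathcal Z_\Delta$ be the set of non-real $\beta$ with $\operatorname{Re}\beta>0$ that lie in the closure of the Ising zeros of $\mathcal G_\Delta$. There is an open subset of $\mathbb C$, contained and dense in $\mathcal Z_\Delta$, at whose algebraic points both Ising approximation problems are #P-hard on $\mathcal G_\Delta$.*

We characterise $\Delta_c$ by a zero-freeness condition, but we have no formula for it. We do not decide the case $\Delta=\Delta_c$, nor the full conjecture of [5].

### 1.1 Proof approach

Put $x=1/X$ and $q=(X-1)(Y-1)$. Under the hypotheses of Theorem 2, which we assume from now on, $q$ and $x$ are not both real, and
$$0<|x|<1,\qquad q\ne1,\qquad 1+(q-1)x=Y(1-x)\ne0. \tag{1}$$
For edge weights $w\in\mathbb C^E$ define
$$Z(G;w)=\sum_{A\subseteq E}q^{\nu(A)}\prod_{e\in A}w_e\prod_{e\notin A}(1-w_e).$$
When all weights equal $x$, we have $Z(G;x)=X^{-|E|}(X-1)^{\nu(E)}T(G;X,Y)$. For $q=2$ and $x=(\beta-1)/(\beta+1)$, we have $Y=\beta$ and
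$$Z_{\mathrm{Ising}}(G;\beta)=2^{|V|-|E|}(\beta+1)^{|E|}Z(G;x).$$
We write $Z_{st}$ for the contribution to $Z$ of the sets $A$ that connect the vertices $s$ and $t$. Open and closed disks are denoted by $B$ and $\overline B$.

**Definition 4.** Let $K(\delta)=\overline B(0,\delta)\cup\overline B(x,\delta)$. The class $\mathcal G_\Delta$ is *stable* if there is $\delta>0$ such that $Z(G;w)\ne0$ for all $G\in\mathcal G_\Delta$ and $w\in K(\delta)^E$.

**Definition 5.** A graph $H$ with two non-adjacent terminals $s,t$ of degree one *implements* $y$ if $Z(H;x)\ne0$ and $Z_{st}(H;x)/Z(H;x)=y$. It is an *amplifier* if $|y|>1$.

The threshold $\Delta_c$ will be the least $\Delta\ge2$ for which $\mathcal G_\Delta$ is not stable. The proof rests on three lemmas.

**Lemma 6.** *If $\mathcal G_\Delta$ is stable, then $Z(-;x)$ has an FPTAS on $\mathcal G_\Delta$.*

**Lemma 7.** *If $\Delta\ge2$ and $\mathcal G_\Delta$ is not stable, then $\mathcal G_{\Delta+1}$ contains an amplifier.*

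**Lemma 8.** *If $\Delta\ge3$ and $\mathcal G_\Delta$ contains an amplifier, then $\mathrm{Norm}(f,\Delta)$ and $\mathrm{Arg}(f,\Delta)$ are #P-hard for each of the above normalisations $f$ of $Z(-;x)$.*

The difficulty in Lemma 6 is that $K(\delta)$ is disconnected. We cross between its two disks by deleting edges at random, compensating for the deletions with small changes to the surviving weights. This yields decay of correlations. We then use that decay to construct a different polynomial which does have a zero-free path.

For Lemma 7, we show that a single extra edge at each vertex can simulate independent perturbations of all the edge weights. Lemma 8 follows the established pattern of [2, 3, 5, 8].

Section 2 proves Lemma 6, and Section 3 proves Lemmas 7 and 8. Section 4 relates amplifiers to zeros and deduces the theorems. Exact computations take place in the fixed number field $\mathbb K=\mathbb Q(i,q,x,\bar q,\bar x)$.

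## 2 Easiness: an algorithm for stable classes

We use three properties of $Z$: it is affine in each weight, edges of weight $0$ can be deleted, and it factorises over components. We write $w|_{e\to0}$ for $w$ with its $e$-coordinate set to $0$, and $\mathbf 1_S$ for the indicator vector of $S\subseteq E$.

Assume that $\mathcal G_\Delta$ is stable. Fix $\delta\in(0,|x|/4)$ such that $Z(G;\cdot)$ has no zero in $K(2\delta)^E$ for any $G\in\mathcal G_\Delta$. No constant in this section depends on $G$.

For $w\in K(2\delta)^E$ put $r_e(w)=\partial_eZ(G;w)/Z(G;w|_{e\to0})$. This ratio does not depend on $w_e$, and
$$Z(G;w)=Z(G;w|_{e\to0})\,\bigl(1+w_er_e(w)\bigr). \tag{2}$$
Since $1+ur_e(w)\ne0$ for all $u\in K(2\delta)$, we have
$$|r_e(w)|\le\frac1{2\delta},\qquad \frac\delta4\le|1+ur_e(w)|\le\frac2\delta\quad\text{for }u\in K(\delta). \tag{3}$$
The lower bound is clear if $|r_e|\le1/4$. Otherwise it follows from $|u+1/r_e|\ge\delta$.

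### 2.1 Decay of correlations

Distances between edges are measured in the line graph. Let $w^{e,R}$ be obtained from $w$ by setting to $0$ all weights at distance more than $R$ from $e$. Gamarnik [7] and Regts [14] derived decay of correlations from zero-freeness along a path. The next lemma needs no path.

**Lemma 9.** *For every $\varepsilon>0$ there is $R$ such that $|r_e(w)-r_e(w^{e,R})|\le\varepsilon$ for all $G\in\mathcal G_\Delta$, all edges $e$ and all $w\in K(\delta/4)^E$.*

*Proof.* Let $\Phi(w)=\delta\,(r_e(w)-r_e(w^{e,R}))$. This function is holomorphic on $K(2\delta)^E$, and $|\Phi|\le1$ there by (3). For $S\subseteq E$ let
$$N_\rho(S)=\max\{|\Phi(w)|:\|w-x\mathbf 1_S\|_\infty\le\rho\}.$$
We must show that $N_{\delta/4}(S)\to0$ uniformly as $R\to\infty$.

**Step 1: compensating for one deletion.** Let $w\in K(\delta)^E$, and let $f$ be an edge with $|w_f-x|\le\delta/4$. Write $\phi(u)$ for the value of $\Phi$ when $w_f$ is replaced by $u$. We claim that there is $h\in(0,1)$, depending only on $\delta$, such that some $u\in\overline B(w_f,\delta/4)$ satisfies
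$$(1-h)|\phi(u)|+h|\phi(0)|\ge|\phi(w_f)|. \tag{4}$$

Multiply $\phi$ by a number of modulus one so that $\phi(w_f)\ge0$. Choose $u$ to maximise $\operatorname{Re}(\phi(u)-\phi(w_f))$ on that disk, and call the maximum $\mu\ge0$. The Borel–Carathéodory inequality gives $|\phi-\phi(w_f)|\le2\mu$ on $\overline B(w_f,\delta/8)$.

By (2) and (3), we can write $\phi-\phi(w_f)=p/D$, where $p$ is a polynomial of degree at most two and $\delta^2/16\le|D|\le4/\delta^2$ on $K(\delta)$. Cauchy's estimates for the coefficients of $p$ therefore give $|\phi(0)-\phi(w_f)|\le C\mu$, with $C>0$ depending only on $\delta$. Take $h=1/(1+C)$. The left side of (4) is then at least
$$\phi(w_f)+(1-h)\mu-hC\mu=\phi(w_f).$$

**Step 2: random dilution.** Start from a vector attaining $N_{\delta/4}(S)$, and process the edges of $S$ one at a time. Using a fresh coin for each edge, set its weight to $0$ with probability $h$, and otherwise to the value $u$ from Step 1. By (4), the expectation of $|\Phi|$ never decreases.

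Let $S'$ be the set of surviving edges of $S$. The final vector is within $\delta/2$ of $x\mathbf 1_{S'}$, so
$$N_{\delta/4}(S)\le\mathbb E\,N_{\delta/2}(S').$$
Hadamard's three-circles theorem, applied on complex lines through $x\mathbf 1_{S'}$, gives
$$N_{\delta/2}(S')^2\le N_{\delta/4}(S')N_\delta(S')\le N_{\delta/4}(S').$$
Repeating this $k$ times and using Jensen's inequality, we obtain
$$N_{\delta/4}(S)^{2^k}\le\mathbb E\,N_{\delta/4}(S_k), \tag{5}$$
where $S_k$ retains each edge of $S$ independently with probability $(1-h)^k$.

**Step 3: the diluted graph.** Fix $k$ with $(1-h)^k\le(8\Delta)^{-2}$. Call $S_k$ *bad* if some path $e,e_1,\dots,e_R$ in the line graph has at least $R/2$ of the edges $e_i$ in $S_k$. This has probability at most
$$(2\Delta)^R\,2^R\,(8\Delta)^{-R}=2^{-R}.$$

Suppose that $S_k$ is not bad, and let $F$ be any set of at most $R/2$ edges. The component of $e$ in $S_k\cup F\cup\{e\}$ lies within distance $R$ of $e$. Hence $\Phi$ vanishes on vectors supported on $S_k\cup F$. The Taylor series of $\Phi$ at $x\mathbf 1_{S_k}$ therefore has no term of degree at most $R/2$, and the Schwarz lemma gives $N_{\delta/4}(S_k)\le4^{-R/2}$.

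By (5), $N_{\delta/4}(S)^{2^k}\le2^{1-R}$. Since $k$ does not depend on $R$, the lemma follows. ∎

### 2.2 Constructing a zero-free path

For $\delta/4\le|\lambda|\le2/\delta$ let
$$\omega_\lambda(t)=\frac{tx}{t+\lambda(1-t)}.$$
By compactness, there are $\alpha\in(0,1/2)$ and $C$ such that, for all these $\lambda$, all $j\in\{0,1\}$ and all $|t-j|\le\alpha$, the denominator is non-zero and
$$|\omega_\lambda(t)-jx|\le C|t-j|\le\delta/4.$$
Set $\varepsilon_0=\alpha/32$ and $\varepsilon_1=\varepsilon_0\delta/8$. Take $R$ from Lemma 9 for the error $\varepsilon_1$. Choose $\eta\in(0,\alpha/2]$ with $C\eta/(2\delta^2)\le\varepsilon_1$.

Greedily partition $E$ into a constant number of possibly empty classes $M_1,\dots,M_m$, so that distinct edges in a class are at distance more than $R$. Let $v_j=x\mathbf 1_{M_1\cup\dots\cup M_{j-1}}$. For $e\in M_j$ put
$$\lambda_e=1+x\,r_e(v_j^{e,R}).$$
This is a local estimate of the factor by which inserting $e$ changes $Z$. It is computed from a subgraph of bounded size, and $\delta/4\le|\lambda_e|\le2/\delta$ by (3). Define
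$$P(t)=\sum_{S\subseteq E}Z(G;x\mathbf 1_S)\prod_{e\in S}\frac{t_e}{\lambda_e}\prod_{e\notin S}(1-t_e).$$
Then $P(\mathbf 0)=1$ and $P(\mathbf 1)=Z(G;x)/\prod_e\lambda_e$. As $Z$ is affine in each weight,
$$P(t)=Z(G;w)\prod_e\Bigl(1-t_e+\frac{t_e}{\lambda_e}\Bigr),\qquad w_e=\omega_{\lambda_e}(t_e), \tag{6}$$
whenever these weights are defined.

Let $\Gamma\subseteq[0,1]^E$ be the path from $\mathbf 0$ to $\mathbf 1$ that raises the coordinates in $M_1$ together from $0$ to $1$, then those in $M_2$, and so on.

**Lemma 10.** *The polynomial $P$ has no complex zero within $\ell_\infty$-distance $\eta$ of $\Gamma$.*

*Proof.* Fix a class $M=M_j$. Fix the coordinates in earlier classes within $\eta$ of $1$, and those in later classes within $\eta$ of $0$. Let $J=\overline B(0,\alpha)\cup\overline B(1,\alpha)$, and let $\Omega$ be the closed $\alpha/2$-neighbourhood of $[0,1]$. Put $s_e(t)=\partial_eP(t)/P(t|_{e\to0})$, which does not depend on $t_e$.

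We prove that every $t\in(J\cup\Omega)^M$ satisfies
$$P(t)\ne0\qquad\text{and}\qquad|s_e(t)|\le\varepsilon_0\quad\text{for all }e\in M.$$
The proof is by induction on the number of coordinates outside $J$.

Suppose there are none. The vector $w$ in (6) lies in $K(\delta/4)^E$, so $P(t)\ne0$ and
$$1+s_e(t)=\frac{1+xr_e(w)}{\lambda_e}.$$
No other edge of $M$ is within distance $R$ of $e$. Thus $w^{e,R}$ and $v_j^{e,R}$ differ by at most $C\eta$ in every coordinate other than $e$. By (3) and the Schwarz lemma, the values of $r_e$ at these two vectors differ by at most $C\eta/(2\delta^2)\le\varepsilon_1$. Together with Lemma 9, this gives $|s_e(t)|\le2\varepsilon_1/|\lambda_e|\le\varepsilon_0$.

Now suppose $t_f\notin J$. The induction hypothesis at $t|_{f\to0}$ gives $|s_f(t)|\le\varepsilon_0$, and hence
$$P(t)=P(t|_{f\to0})(1+t_fs_f(t))\ne0.$$
Let $e\in M\setminus\{f\}$. As a function of the $f$-coordinate $u$, the ratio $s_e$ has the form $(a+bu)/(1+su)$, where $s=s_f(t|_{e,f\to0})$ and $|s|\le\varepsilon_0$. It is therefore an affine function of $z(u)=u/(1+su)$.

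For $|u|\le2$ we have $|z(u)-u|\le8\varepsilon_0=\alpha/4$. Since $t_f\in\Omega$, for every $\theta$ of modulus one there is $u\in J$ with $\operatorname{Re}(\theta u)\ge\operatorname{Re}(\theta t_f)+\alpha/2$. This $u$ satisfies $\operatorname{Re}(\theta z(u))\ge\operatorname{Re}(\theta z(t_f))$. Consequently $z(t_f)$ lies in the convex hull of $z(J)$. So $s_e(t)$ is a convex combination of values covered by the induction hypothesis, and $|s_e(t)|\le\varepsilon_0$. ∎

### 2.3 Proof of Lemma 6

We apply the method of Barvinok [1] and Patel and Regts [12] to $P$. View $\Gamma$ as a fixed path in $[0,1]^m$, with one coordinate per class. Approximate it within $\eta/2$ by a polynomial path with the same endpoints. This polynomial maps a complex neighbourhood of $[0,1]$ to points at distance less than $\eta$ from $\Gamma$.

By [1, Section 2.2], there is a polynomial that fixes $0$ and $1$ and maps some disk $\overline B(0,b)$, with $b>1$, into that neighbourhood. Composing the two gives polynomials $\gamma_1,\dots,\gamma_m$ that do not depend on $G$. After a small perturbation preserving their values at $0$ and $1$, their coefficients are rational.

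Substitute $t_e=\gamma_j(z)$, for $e\in M_j$, into $P$. The resulting polynomial $p(z)$ has degree $O(|E|)$ and satisfies $p(0)=1$ and $p(1)=Z(G;x)/\prod_e\lambda_e$. By Lemma 10 it has no zero in $\overline B(0,b)$. Truncating the Taylor series of $\log p$ at order $k$ thus gives an error of at most $\deg p\cdot\sum_{i>k}b^{-i}$ at $z=1$. It suffices to take $k=O(\log(|E|/\varepsilon))$.

To compute the coefficients, let $p_F$ be defined like $p$ but with $t_e=0$ for $e\notin F$. Then
$$\log p=\sum_{S\subseteq E}\ell_S,\qquad\ell_S=\sum_{F\subseteq S}(-1)^{|S\setminus F|}\log p_F.$$
The series $\ell_S$ collects the monomials of $\log P$ that involve exactly the variables in $S$, so it is divisible by $z^{|S|}$. It vanishes unless $S$ is connected, because $p_F$ factorises over the components of $F$.

The connected sets of at most $k$ edges can be listed in time $|E|^{O(1)}2^{O(k)}$. For each of them, $\ell_S$ can be computed to order $k$ in time $2^{O(k)}$. The total time is polynomial. ∎

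## 3 Proof of the hardness results

### 3.1 Gadgets and their compositions

A *gadget* is a weighted graph $H$ with distinguished terminals and $Z(H)\ne0$. Each edge set induces a partition of the terminals. The *signature* of $H$ lists the contributions of these partitions to $Z(H)$, divided by $Z(H)$.

Suppose $H$ is attached to another graph at its terminals. If $A$ consists of outside edges and $A'$ of edges of $H$, then $\nu(A\cup A')-\nu(A')$ depends on $A'$ only through its partition. Exchanging $H$ for a gadget $H'$ with the same signature therefore multiplies $Z$ by $Z(H')/Z(H)$. The same holds for $Z_{st}$ when $s,t$ are not internal to $H$.

In particular, a two-terminal gadget acts as an edge of weight $Z_{st}/Z$. We use the following rules.

- A pendant edge does not change $Z$.
- A non-loop edge of weight $1$ can be contracted.
- Edges of weights $y,y'$ in series act as an edge of weight $yy'$.
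- Edges of weights $y,y'$ in parallel have $Z=1+(q-1)yy'$, and act as an edge of weight
$$y\parallel y'=\frac{y+y'+(q-2)yy'}{1+(q-1)yy'}.$$

Adding an edge $uv$ of weight $y$ to a weighted graph $F$ gives
$$Z(F+uv)=Z(F)+(q-1)\,y\,Z_{uv}(F). \tag{7}$$

### 3.2 Implementing small weights

Call $y$ *cheap* if it is implemented by a simple graph of maximum degree at most three. The number $0$ is cheap, using two disjoint edges, and so is $x^k$ for $k\ge2$. If $y,y'$ are cheap, then so are $yy'$ and, when defined,
$$\psi(y,y')=x^2\,(y\parallel y').$$
The next lemma uses the covering by contractions of Bezáková, Galanis, Goldberg and Štefankovič [3]. A version for the Ising model appears in [5].

**Lemma 11.** *There are $\rho>0$ and an algorithm with the following property. Given $y\in\mathbb K\cap B(0,\rho)$ and $N$ in unary, it outputs in polynomial time a simple subcubic graph $H$ implementing a number within $2^{-N}$ of $y$, together with $Z(H;x)$.*

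*Proof.* There is a non-real cheap $\zeta$ with $|\zeta|<1$. If $x$ is non-real, one of $x^2,x^3$ works. Otherwise $q$ is non-real, and we take $\zeta=\psi(x^k,x^k)$ for large $k$. This is the image of $q$ under a real Möbius map.

Some finitely many positive powers of $\zeta$ have $0$ in the interior of their convex hull. Hence every complex number is within a fixed distance of a sum of positive powers of $\zeta$, with repetitions allowed. Multiplying by high powers of $\zeta$ shows that these sums are dense in $\mathbb C$. Choose a finite set $\Sigma$ of them such that every point of $\overline B(0,|x|^{-2})$ is within $1/2$ of $\Sigma$. Choose $h$ so that each has at most $2^h$ terms.

For $\sigma\in\Sigma$, multiply its terms by $\zeta^n$, pad them with zeros, and combine them by $\psi$ along a complete binary tree of depth $h$. The linear part of $\psi$ at the origin is $x^2(y+y')$. So, as $n\to\infty$, this produces a cheap number
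$$a_\sigma=\mu\,(\sigma+o(1)),\qquad\mu=x^{2h}\zeta^n.$$
Let $\phi_\sigma(y)=\psi(y,a_\sigma)$. The Möbius maps $u\mapsto\phi_\sigma(\mu u)/\mu$ converge to $u\mapsto x^2(u+\sigma)$. Thus, for a large fixed $n$ and $\rho=|\mu|$:

1. each $\phi_\sigma$ is holomorphic on $B(0,2\rho)$, with $|\phi_\sigma'|\le|x|$ there;
2. for each $y\in B(0,\rho)$, some $\phi_\sigma^{-1}(y)$ lies in $B(0,\rho)$.

Starting from $y_0=y$, compute $y_i=\phi_{\sigma_i}^{-1}(y_{i-1})\in B(0,\rho)$ for $i\le k$. Put $\hat y_k=0$ and $\hat y_{i-1}=\phi_{\sigma_i}(\hat y_i)$. By downward induction, $|y_i-\hat y_i|\le\rho|x|^{k-i}$. Each step adds a bounded number of edges and multiplies $Z$ by a known non-zero factor. Taking $k=O(N)$ completes the proof. ∎

### 3.3 Proof of Lemma 7

Call a weighted graph *admissible* if each weight is $x$ or lies in $B(0,\rho)$.

For a gadget with terminals $0,1,2$, let $Q_I$ be the contribution of the edge sets connecting all terminals in $I$, divided by $Z$. The vector $Q=(Q_{01},Q_{02},Q_{12},Q_{012})$ determines the signature.

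**Lemma 12.** *Every sufficiently small $Q\in\mathbb C^4$ is the signature of an admissible simple subcubic gadget whose terminals have degree one.*

*Proof.* Consider gadgets with pairwise non-adjacent terminals of degree at most one. To *merge* two of them, identify corresponding terminals and attach a pendant edge of weight $x$ to each. The three new leaves are the new terminals. Merging preserves being admissible, simple and subcubic.

Let $D=\operatorname{diag}(x^2,x^2,x^2,x^3)$. The merged signature is a holomorphic function of the two signatures $Q,Q'$ near the origin. It equals $DQ$ when $Q'=0$ and $DQ'$ when $Q=0$, so its linear part is $D(Q+Q')$.

We construct four families of gadgets with signatures $sb_1,\dots,sb_4$, where $s$ is a small parameter and the vectors $b_i$ are linearly independent. For the first three, join one pair of terminals by a path with weights $x,s$, and leave the third terminal isolated. These give the first three coordinate directions.

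For the fourth, fix a small $y\ne0$ and take a triangle $u_0u_1u_2$. Give $u_0u_1$ and $u_0u_2$ weight $y$, and give $u_1u_2$ weight $y'=-y^2/(1+(q-2)y^2)$. In this triangle,
$$Q_{12}=y^2\parallel y'=0,\qquad Q_{012}=Q_{12}-\frac{y'(1-y)^2}{1+(q-1)y^2y'}\ne0.$$
Attach the terminals to $u_0,u_1,u_2$ by edges of weights $s,x,x$. Because $Q_{12}=0$, the resulting signature is $sb_4$ for a fixed vector $b_4$, and its last coordinate is non-zero.

Merge the four families in pairs, then merge the two results. The signature is holomorphic in the parameters $s_1,\dots,s_4$, with invertible linear part $D^2\sum_is_ib_i$. The inverse function theorem finishes the proof. ∎

*Proof of Lemma 7.* **Step 1: splitting one edge.** A star with leg weights $1/a,b,b$ has signature $(b/a,b/a,b^2,b^2/a)$. By Lemma 12, for every $a\ne0$ and every sufficiently small $b$, an admissible gadget has this signature.

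Fix $h$ with $2^h\ge\Delta+1$. Let $a_0=x$, and successively choose $a_1,\dots,a_h\ne0$ so that the star with weights $1/a_i,a_{i+1},a_{i+1}$ is simulated by such a gadget $H_i$.

A *fan* at a vertex $v$ consists of one edge of weight $x$, followed by a binary tree of these gadgets. The edge joins $v$ to terminal $0$ of $H_0$. For $i<h-1$, terminals $1$ and $2$ of each copy of $H_i$ are identified with the terminals $0$ of two new copies of $H_{i+1}$. The $2^h$ remaining terminals are the *ports*.

Replace the gadgets by their stars. Each weight $a_i$ with $i<h$ is then in series with $1/a_i$, giving an edge of weight $1$, which we contract. Up to a non-zero factor, the fan therefore acts as $2^h$ edges of weight $a=a_h$ from $v$ to the ports. It raises the degree of $v$ by only one.

**Step 2: finding a pole.** The map $y\mapsto x\parallel y$ sends $0$ to $x$. Its derivative there is $(1-x)(1+(q-1)x)$, which is non-zero by (1). So we can choose $\delta>0$ such that every weight in $K(2\delta)$ has the form
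$$a^2y\qquad\text{or}\qquad x\parallel a^2y,\qquad\text{with }|y|<\rho. \tag{8}$$
By (1), we may also assume that $K(\delta)$ contains neither $1$ nor $-1/(q-1)$.

As $\mathcal G_\Delta$ is not stable, some $G\in\mathcal G_\Delta$ has a zero $w\in K(\delta)^E$. Choose $G$ with the fewest edges. Let $e=uv$ be any edge and put $F=G-e$, so that $Z(F;w)\ne0$. By (7),
$$c:=\frac{Z_{uv}(F;w)}{Z(F;w)}=-\frac1{(q-1)w_e}\ne1.$$
In particular, $G$ has no loops. The edge sets of $G$ that do not connect $u$ and $v$ contribute $(1-w_e)(1-c)Z(F;w)\ne0$. Since $Z(G;w)=0$, it follows that $Z_{uv}(G;w)\ne0$.

Also, $Z(G;w)$ is a non-constant affine function of $w_e$. After a small change to $w_e$, we therefore have $w\in K(2\delta)^E$ with
$$Z(G;w)\ne0,\qquad\left|a^2\frac{Z_{uv}(G;w)}{Z(G;w)}\right|>1.$$

**Step 3: building the amplifier.** Write each $w_f$ as in (8), with parameter $y_f$. Delete the edges of the first form, and give weight $x$ to those of the second. Attach a fan to every vertex. For each original edge $f$, join an unused port at one end to an unused port at the other by an edge of weight $y_f$. Finally, choose unused ports $s$ at $u$ and $t$ at $v$ as terminals.

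The result is an admissible graph in $\mathcal G_{\Delta+1}$. Up to a non-zero factor, it acts as $(G,w)$ with pendant edges $su$ and $vt$ of weight $a$. Hence it has $Z\ne0$ and $|Z_{st}/Z|>1$. Both conditions are open, so by Lemma 11 we may replace the small weights by nearby cheap ones. Substituting their implementations gives an amplifier in $\mathcal G_{\Delta+1}$. ∎

### 3.4 Exact evaluation from approximate evaluation

We use two published results.

- Evaluating $T(-;X,Y)$ exactly is #P-hard at every algebraic point with $(X-1)(Y-1)\ne1$, apart from eight points, all with $|X|\le1$ [9].
- If an algebraic number has bounded degree and its minimal polynomial has $n$-bit coefficients, then that polynomial can be recovered in polynomial time from an approximation to $\mathrm{poly}(n)$ bits [10].

The search below is a variant of the interval shrinking of [8] and the box shrinking of [2].

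*Proof of Lemma 8.* Let the amplifier implement $y_*$. Every $y\in\mathbb K$ equals $y_*^k(y/y_*^k)$, where $y/y_*^k\in B(0,\rho)$ for a polynomially bounded $k$. Lemma 11 and series composition thus implement $y$ to within $2^{-N}$ in polynomial time.

Now take any graph $F$ with weights $w$ in $\mathbb K$. Replace each vertex by a path of edges of weight $1$, with one vertex for each incident edge-end. This makes the graph subcubic without changing $Z$. Substituting implementations of polynomial precision gives $F'\in\mathcal G_\Delta$ and a known $\kappa\ne0$ with
$$|Z(F';x)/\kappa-Z(F;w)|\le2^{-N}. \tag{9}$$

Let $G$ be a loopless graph with $m\ge1$ edges whose Tutte polynomial is to be evaluated. Let $\tau$ be rational with
$$0<\tau\le\tau_0,$$
where $\tau_0$ is a rational of $O(m)$ bits that is at most $10^{-3}m^{-1}(2+|q|)^{-m-1}$. For every subgraph $F$ and distinct vertices $u,v$, both $|Z(F;\tau)-1|$ and $|(q-1)Z_{uv}(F;\tau)|$ are at most $10^{-3}$. We show how to approximate
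$$r=(q-1)Z_{uv}(F;\tau)/Z(F;\tau).$$

Suppose we know that $r\in\overline B(\xi_0,d)$, starting with $d=1$. For a Gaussian rational $\xi\ne0$, add an edge $uv$ of weight $-1/\xi$ to $F$. By (7), the new partition function times $\xi$ equals $Z(F;\tau)(\xi-r)$. When $|\xi-\xi_0|\le d$, (9) therefore gives an instance whose value, after rescaling by a known factor, is a number $W$ with
$$|W-(\xi-r)|\le0.003\,d.$$
Unless $W=0$, the oracle determines $|W|$ within a factor $1.02$, or its argument within $\pi/3+0.01$.

*With the argument oracle,* query $\xi_0$ and move it by $d/4$ in the estimated direction of $r$. If $|\xi_0-r|<d/2$, the new distance is at most $3d/4$ whatever the answer. Otherwise the direction is correct within $\pi/3+0.02$, an angle whose cosine exceeds $0.4$. The new squared distance is then at most $(1-0.2+1/16)d^2<(0.93d)^2$.

*With the norm oracle,* query the four points $\xi_0+i^kd/2$ and move to the one with the smallest answer. The nearest of them is within $0.74d$ of $r$. If it is within $0.01d$, an adjacent one is at distance between $0.69d$ and $0.72d$. So some query has $W\ne0$ and an answer of at most $0.76d$. The selected point has either $W=0$ or $|W|\le0.78d$, and is therefore within $0.8d$ of $r$.

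In both cases we can replace $d$ by $0.95d$. The slack allows us to round the centre to polynomially many bits and to keep the query points non-zero. After $O(N)$ rounds, $r$ is known within $2^{-N}$.

Adding the edges of $G$ one at a time expresses $Z(G;\tau)$ as a product of factors $1+\tau r$. We can thus approximate it to any polynomial number of bits. Do this for $\tau=j\tau_0/(m+1)$, where $1\le j\le m+1$. Lagrange interpolation then approximates $Z(G;x)$, losing only polynomially many bits. Finally, [10] recovers $T(G;X,Y)$ exactly, which is #P-hard by [9]. ∎

## 4 Zeros of the partition function and the threshold

As in [4], Montel's theorem connects implementations with zeros. The next lemma does not require $x$ to be algebraic.

**Lemma 13.** *If $\mathcal G_\Delta$ contains an amplifier, then every neighbourhood of $x$ contains a zero of $z\mapsto Z(G;z)$ for some $G\in\mathcal G_\Delta$.*

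*Proof.* Let $H$ be the amplifier. The rational function $y(z)=Z_{st}(H;z)/Z(H;z)$ satisfies $y(0)=0$. Suppose that a disk $U$ about $x$ contains no zero of any graph in $\mathcal G_\Delta$. Shrink it so that $|y(z)|>1$ and $0<|z|<1$ on $U$.

Let $\kappa=-\log|y(x)|/\log|x|>0$. Form a cycle from $k\ge3$ copies of $H$ and $\lfloor\kappa k\rfloor$ edges. It lies in $\mathcal G_\Delta$ and has partition function $Z(H;z)^k(1+g_k(z))$, where
$$g_k(z)=(q-1)\,y(z)^kz^{\lfloor\kappa k\rfloor}.$$
The functions $g_k$ omit $0$ and $-1$ on $U$, and $|g_k(x)|$ is bounded away from $0$ and $\infty$. By the theorems of Montel and Hurwitz, a subsequence converges locally uniformly to a holomorphic function without zeros.

Along that subsequence, $g_k'/g_k=ky'/y+\lfloor\kappa k\rfloor/z$ is locally bounded. Dividing by $k$ gives $y'/y=-\kappa/z$ on $U$, and hence identically. This is impossible, because $y(0)=0$ makes the residue of $y'/y$ at $0$ positive. ∎

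To show that the threshold is finite, we use many parallel copies of a small weight, as in Sokal's theta graphs [17].

**Lemma 14.** *Some simple graph is an amplifier.*

*Proof.* For $k$ parallel edges of weight $y$, we have $Z_{st}=Z-(1-y)^k$ and
$$Z=\begin{cases}\bigl((1+(q-1)y)^k+(q-1)(1-y)^k\bigr)/q,&q\ne0,\\ (1-y)^{k-1}(1+(k-1)y),&q=0.\end{cases}$$
This polynomial has a root $y_k$ tending to $0$. For $q\ne0$, solve $(1+(q-1)y)/(1-y)=(1-q)^{1/k}$, taking roots that tend to $1$. For $q=0$, take $y_k=-1/(k-1)$.

For large $k$, the ratio $Z_{st}/Z$ therefore has a pole at $y_k\in B(0,\rho)$. Substitute an implementation of a cheap $y\ne y_k$ sufficiently close to $y_k$ for each edge, and attach a pendant edge to each terminal. ∎

*Proof of Theorems 1 and 2.* By Lemmas 13 and 14, some $\mathcal G_\Delta$ is not stable. Let $\Delta_c$ be the least such $\Delta\ge2$.

If $2\le\Delta<\Delta_c$, Lemma 6 gives an FPTAS, and stability gives a zero-free disk about $x$. Degrees below two are trivial. If $\Delta>\Delta_c$, then $\mathcal G_\Delta$ contains an amplifier by Lemma 7. Lemmas 8 and 13 give hardness and nearby zeros.

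For Theorem 1 take $q=2$, and note that $\operatorname{Re}\beta>0$ is equivalent to $|x|<1$. ∎

*Proof of Theorem 3.* Let $q=2$. Consider the non-real $x$ in the open unit disk for which $\mathcal G_\Delta$ contains an amplifier. This set is open, lies in the closure of the zeros by Lemma 13, and is hard at its algebraic points by Lemma 8. It remains to show that every non-real zero $x$ in the disk is in its closure.

Choose $G\in\mathcal G_\Delta$ with $Z(G;x)=0$ and with the fewest edges. Let $e=uv$ be an edge, and put $c(z)=Z_{uv}(G-e;z)/Z(G-e;z)$. The denominator is non-zero at $x$, and (7) gives $xc(x)=-1$. In particular, $u\ne v$.

The function $zc(z)$ vanishes at $0$, so it is non-constant. By the open mapping theorem, there are points $z$ arbitrarily close to $x$ with $|zc(z)|>1$. Join $k$ copies of $G-e$ in a chain by single edges between their terminals, and add a pendant edge at each end. This graph belongs to $\mathcal G_\Delta$. At the parameter $z$ it implements $z\,(zc(z))^k$, so it is an amplifier for large $k$. ∎
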